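\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\bW}{\mathbb W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathscr A}
\newcommand{\sL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dif}{\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\begin{document}

\title[Sharp averaging and normal deviations]{Sharp averaging and normal deviations for multiscale stochastic systems with rough coefficients}
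\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a fully coupled multiscale stochastic system in which the fast component evolves on the time scale $\alpha^2$ and the slow equation contains a centered drift of size $\gamma^{-1}$. For coefficients that are $\vt$-H\"older in the slow variable, we find the optimal strong rate in the averaging principle and the exact range of scales in which that principle holds. We then show that the loss caused by roughness is a deterministic bias. After a renormalization of the averaged drift, the strong error has order $\alpha/\gamma$ and a functional central limit theorem holds for every $\vt>0$. When the singular drift is absent, this is true for merely measurable drifts. Without renormalization, the central limit theorem holds for $\vt>1/2$ and can fail for $\vt\le1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

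Let $W^1$ and $W^2$ be independent Brownian motions in $\R^{d_1}$ and $\R^{d_2}$. We consider the system
\begin{equation}\label{sde}
\left\{\begin{aligned}
\dif X^\eps_t&=\alpha^{-2}b(X^\eps_t,Y^\eps_t)\dif t+\beta^{-1}c(X^\eps_t,Y^\eps_t)\dif t+\alpha^{-1}\sigma(X^\eps_t,Y^\eps_t)\dif W^1_t,\\
\dif Y^\eps_t&=F(t,X^\eps_t,Y^\eps_t)\dif t+\gamma^{-1}H(t,X^\eps_t,Y^\eps_t)\dif t+G(t,Y^\eps_t)\dif W^2_t,
\end{aligned}\right.
\end{equation}
started at a fixed point $(x,y)$. The scales $\alpha,\beta,\gamma$ depend on a parameter $\eps\to0$, which we drop from their notation. We put
$$\rho:=\alpha/\gamma,\qquad \kappa:=\alpha^2/\beta .$$
When $\rho$ and $\kappa$ are small, the fast component is close to the invariant measure $\mu^y$ of the frozen equation
$$\dif X^y_t=b(X^y_t,y)\dif t+\sigma(X^y_t,y)\dif W^1_t$$
at $y=Y^\eps_t$. If $H$ is centered with respect to $\mu^y$, one expects $Y^\eps$ to follow the solution $\bar Y$ of an averaged equation, with Gaussian fluctuations of size $\rho$.

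This picture goes back to Khasminskii \cite{K1,K2}. Singular drifts were treated by Papanicolaou, Stroock and Varadhan \cite{PSV} and, through the Poisson equation in the whole space, by Pardoux and Veretennikov \cite{PV}. Non-degenerate noise makes it possible to work with irregular coefficients. Veretennikov \cite{V2} proved averaging in such a setting without a rate. R\"ockner, Sun and Xie \cite{RSX} obtained the strong order $\alpha^\vt$ for $c=H=0$ and coefficients that are $\vt$-H\"older in $y$, $\vt\le1$. The work closest to ours is that of R\"ockner and Xie \cite{RX} on the full system \eqref{sde}. Assuming $\alpha^\vt/\gamma\to0$, they bound the strong error by $\alpha^\vt/\gamma$ plus a term due to $c$. They also prove nine central limit theorems at fixed times, for coefficients of class $C^{1+\vt}$ in $y$.

Later work has mostly gone in other directions. Cheng, Hao and Zhang \cite{CHZ} reach nearly the optimal strong order for a range of H\"older drifts and stable noise, when the fast motion does not depend on the slow one. Xie and Zhang \cite{XZ} prove weak error bounds that are uniform in time. Normal deviations have been obtained for polynomial nonlinearities by Cheng, Liu and R\"ockner \cite{CLR}, and for degenerate noise in all scaling regimes by Qian \cite{Q}. Both papers use at least two derivatives of the coefficients of the fast equation.

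In this paper we determine how much regularity in $y$ is needed. Our first result, {\bf Theorem \ref{T1}}, replaces $\alpha^\vt/\gamma$ by $\rho+\alpha^{2\vt}/\gamma$, both in the error bound and in the hypothesis. At $\vt=1/2$ there is an additional term $\rho^2|\log\alpha|$.

The main point is that the terms exceeding $\rho$ come from a deterministic bias. {\bf Theorems \ref{T2}} and {\bf\ref{T3}} provide an $\eps$-dependent averaged drift for which the strong error is $O(\rho)$ and the functional central limit theorem holds. This works for every $\vt>0$ and, if $H=0$, for Borel drifts with no continuity at all. As a consequence, the nine limit theorems of \cite{RX} hold in path space for every $\vt>1/2$ ({\bf Theorem \ref{T4}}). {\bf Theorem \ref{T5}} shows that the bias terms, the range of scales and the threshold $1/2$ are all optimal.

The main tool is a cell problem for the full generator of \eqref{sde}, in which the slow variable is not frozen. It can be solved with uniform bounds for measurable drifts. In the H\"older case, the remainder left by the usual corrector has size $\alpha^\vt$ but oscillates in $y$. The cell problem almost commutes with translations in $y$, and this gains a second factor $\alpha^\vt$. The first corrector and its combination with Zvonkin's transformation \cite{Z,V1} follow \cite{RSX,RX}. The commutator estimate is in the spirit of \cite{CET}. Absorbing $\kappa c$ into the frozen generator and using one normalization for all regimes are devices also used in \cite{Q}. A central limit theorem with non-differentiable drift was proved for the Euler scheme in \cite{DGL}, and our description of the limit through Zvonkin's transformation is close to the one used there.

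Section 2 contains the statements, and Section 3 treats the cell problem. The strong estimates are proved in Section 4, the central limit theorems in Section 5 and the lower bounds in Section 6. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\eps$, and all statements are for sufficiently small $\eps$. We fix $T>0$ and put $\jp x=(1+|x|^2)^{1/2}$ and $\nn{\xi}_q=(\E\sup_{t\le T}|\xi_t|^q)^{1/q}$.

\section{Statement of main results}

\subsection{Strong convergence and the renormalized equation}

Let $a=\sigma\sigma^*/2$, $\cG=GG^*/2$ and $\bar g(t,y)=\int g(t,x,y)\mu^y(\dif x)$. The coefficients are defined for all $t\in\R$, by reflection if necessary. The following conditions are assumed throughout and are called {\bf(A)}.

\begin{itemize}
\item[\bf(A$_\sigma$)] $\sigma$ is bounded and uniformly continuous, and $a$ is uniformly elliptic.
\item[\bf(A$_G$)] $G$ is bounded, Borel and Lipschitz in $y$ uniformly in $t$, and $\cG$ is uniformly elliptic.
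\item[\bf(A$_b$)] $b,c,F,H$ are Borel and bounded by $C\jp x^{m_0}$, and for some $\kappa_0>0$,
$$\lim_{|x|\to\infty}\ \sup_{y,\ 0\le\kappa\le\kappa_0}x\cdot(b+\kappa c)(x,y)=-\infty.$$
\item[\bf(A$_H$)] $\bar H=0$.
\end{itemize}

System \eqref{sde} is then weakly well posed \cite{SV}, and $(X^\eps,Y^\eps)$ denotes any weak solution. We assume $\alpha,\rho,\kappa\to0$, with the convention $\kappa=0$ if $c\equiv0$. There are three regimes, each with a small parameter $\nu$:
$$\begin{array}{lll}
\text{Regime 0:}& H\equiv0,\quad \gamma\equiv1, & \nu:=\kappa;\\
\text{Regime 1:}& \gamma\to0,\quad \kappa/\gamma\to0,\qquad & \nu:=\kappa/\gamma;\\
\text{Regime 2:}& \gamma\to0,\quad \kappa=\gamma, & \nu:=\kappa.
\end{array}$$

Put $\sL^y_\kappa=a(x,y):\nabla_x^2+(b+\kappa c)(x,y)\cdot\nabla_x$. For $g$ of polynomial growth in $x$, let $\Phi^g$ be the solution of polynomial growth of
$$\sL_0^y\Phi^g=\bar g-g,\qquad \Phi^g(t,0,y)=\bar g(t,y);$$
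see Lemma \ref{frozen}. Set $\Upsilon=\Phi^F$, $\Phi=\Phi^H$ and $\Psi=\Phi^{c\cdot\nabla_x\Phi}$. The averaged drift is $\bar B=\bar F$ in Regimes 0 and 1, and $\bar B=\bar F+\overline{c\cdot\nabla_x\Phi}$ in Regime 2. For any bounded Borel $B$, the equation
\begin{equation}\label{av}
\dif\xi_t=B(t,\xi_t)\dif t+G(t,\xi_t)\dif W^2_t,\qquad \xi_0=y,
\end{equation}
has a unique strong solution \cite{V1}. We write $\bar Y$ for the solution with $B=\bar B$.

For $0<\vt<1$, let $\cC^\vt$ be the class of Borel functions such that, for some $m$,
$$|g(t,x,y)|\le C\jp x^m,\qquad |g(t,x,y)-g(t,x,y')|\le C\jp x^m|y-y'|^\vt .$$
Our only regularity condition is the following.
\begin{itemize}
\item[\bf(R$_\vt$)] $\sigma,b,F,H\in\cC^\vt$, and also $c\in\cC^\vt$ in Regime 2.
\end{itemize}
We enlarge $m_0$ so that it serves as $m$ for the coefficients, and define
$$\Lambda:=\frac{\alpha^{2\vt}}{\gamma}+\rho^2\quad(\vt\ne1/2),\qquad \Lambda:=\rho+\rho^2|\log\alpha|\quad(\vt=1/2).$$

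\begin{theorem}[Strong convergence]\label{T1}
Assume {\bf(R$_\vt$)} and $\Lambda\to0$. Then for every $q\ge1$,
$$\nn{Y^\eps-\bar Y}_q\lesssim\rho+\nu+\Lambda .$$
In Regime 0, $\nn{Y^\eps-\bar Y}_q\to0$ under {\bf(A)} alone.
\end{theorem}

\begin{theorem}[Renormalized averaging]\label{T2}
Assume one of the following:
\begin{itemize}
\item[\bf(H)] {\bf(R$_\vt$)} holds for some $\vt\in(0,1)$, and $\Lambda\to0$;
\item[\bf(M)] Regime 0, with no condition beyond {\bf(A)}.
\end{itemize}
There are uniformly bounded Borel drifts $\hat B_\eps(t,y)$, independent of $T$ and of the initial point, with $\hat B_\eps\to\bar B$ a.e. In case {\bf(H)}, $\|\hat B_\eps-\bar B\|_\infty\lesssim\nu+\Lambda$. The solution $\hat Y^\eps$ of \eqref{av} with $B=\hat B_\eps$ satisfies, for every $q\ge1$,
\begin{equation}\label{ren}
\nn{Y^\eps-\hat Y^\eps}_q\lesssim\rho .
\end{equation}
\end{theorem}

\begin{remark}
(i) [Comparison]. The assumptions of \cite[Theorem 2.1]{RX} imply ours. If the exponent there is at least $1$, use any $\vt\in(1/2,1)$ here. For $\vt<1$, the bound in \cite{RX} is $\alpha^\vt/\gamma+\nu$, with the supremum outside the expectation. Our bound is $\alpha^{2\vt}/\gamma+\nu$ for $\vt<1/2$. For $\vt>1/2$ it is $\rho+\nu$, as for smooth coefficients, and the condition $\Lambda\to0$ is automatic.

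(ii) [Other variables]. The drifts need no regularity in $t$ or $x$, and $b$ may be unbounded.

(iii) [The new drift]. We construct $\hat B_\eps$ from the linear equation \eqref{fix}, and have no closed formula for it. Formula \eqref{cond} below characterizes $\hat Y^\eps$ up to $o(\rho)$.
\end{remark}

\subsection{Functional central limit theorems}

The drift $\bar B$ need not be differentiable. Nevertheless, by Lemma \ref{lin} the derivative $J_t=\nabla_y\bar Y_t$ with respect to the initial point exists in every $L^q$ and is invertible. Let $\Theta=\Upsilon$ in Regime 0 and $\Theta=\Phi$ otherwise. Define
$$\zeta=\Big(\overline{\nabla_x\Theta\,\sigma\sigma^*(\nabla_x\Theta)^*}\Big)^{1/2},\qquad
e=\begin{cases}\overline{c\cdot\nabla_x\Theta}&\text{in Regimes 0 and 1},\\ \overline{c\cdot\nabla_x(\Upsilon+\Psi)}&\text{in Regime 2}.\end{cases}$$
With a Brownian motion $\tilde W$ independent of $W^2$, put
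$$Z^{\rm G}_t=J_t\int_0^tJ_s^{-1}\zeta(s,\bar Y_s)\dif\tilde W_s,\qquad Z^{\rm D}_t=J_t\int_0^tJ_s^{-1}e(s,\bar Y_s)\dif s .$$
The symbol $\Rightarrow$ denotes convergence in law for the uniform topology on $[0,T]$.

\begin{theorem}[Central limit theorem: renormalized equation]\label{T3}
Under {\bf(H)} or {\bf(M)},
$$\big(W^2,\rho^{-1}(Y^\eps-\hat Y^\eps)\big)\Rightarrow(W^2,Z^{\rm G}).$$
Moreover, for every $q\ge1$,
\begin{equation}\label{cond}
\sup_{t\le T}\big\|\E[Y^\eps_t\,|\,W^2]-\hat Y^\eps_t\big\|_{L^q}=o(\rho).
\end{equation}
\end{theorem}

\begin{theorem}[Central limit theorem: classical equation]\label{T4}
Assume {\bf(R$_\vt$)} with $\vt>1/2$. Put $\eta=\rho+\nu$ and $Z^\eps=(Y^\eps-\bar Y)/\eta$.

(i) Suppose that $\rho/\eta\to\theta$, and that $c\in\cC^\vt$ if $\theta<1$. Then
$$(W^2,Z^\eps)\Rightarrow\big(W^2,\theta Z^{\rm G}+(1-\theta)Z^{\rm D}\big).$$

(ii) Suppose that $c\in\cC^\vt$, that $G(t,\cdot)$ is bounded in $C_b^{1+\vt}$, and that $F,H,G$ are $\vt/2$-H\"older in $t$ with constant at most $C\jp x^m$. Then for $\varphi\in C_b^2$ and $\vt'<\vt$,
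\begin{equation}\label{rate}
\sup_{t\le T}\Big|\E\varphi(Z^\eps_t)-\E\varphi\Big(\frac\rho\eta Z^{\rm G}_t+\frac\nu\eta Z^{\rm D}_t\Big)\Big|\lesssim\alpha^{2\vt-1}+\eta^{\vt'}+\gamma\mathbf 1_{\{\text{Regime 1}\}}.
\end{equation}
\end{theorem}

\begin{remark}
(i) [The nine cases]. The three regimes, with $\theta=0$, $\theta=1$ or $0<\theta<1$, contain the nine cases of \cite{RX}. For smooth coefficients the limit in Theorem \ref{T4}(i) solves
$$\dif Z=\nabla\bar B\,Z\,\dif t+\nabla G\,Z\,\dif W^2+(1-\theta)e\,\dif t+\theta\zeta\,\dif\tilde W .$$
In Regimes 1 and 2 one has $\zeta^2=\overline{H\Phi^*+\Phi H^*}$, and similarly in Regime 0. This agrees with the generators used in the proofs of \cite{RX}. It is twice the symmetric part of the matrix under the square root in the limit equations displayed there.

(ii) [Best approximation]. By \eqref{cond}, $\hat Y^\eps_t$ is, up to $o(\rho)$, the best $L^2$-approximation of $Y^\eps_t$ by a functional of $W^2$. Hence no choice of drift in \eqref{av} improves the order \eqref{ren}, unless $Z^{\rm G}=0$.

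(iii) [Rates]. In Regime 0 with $\kappa\lesssim\alpha$, the bound \eqref{rate} is $\alpha^{2\vt-1}$, which is optimal by the next theorem. We do not claim that the other two terms in \eqref{rate} are optimal, and we give no rate in Theorem \ref{T3}.
\end{remark}

\subsection{Optimality}

\begin{theorem}\label{T5}
Let $0<\vt<1$, $d_1=1$, $d_2=2$ and $c\equiv0$. Let $\alpha,\gamma$ be any scales as in Regime 0 or 1.

(i) There are coefficients satisfying {\bf(A)} and {\bf(R$_\vt$)}, and an initial point, such that $\E|Y^\eps_T-\bar Y_T|\gtrsim\alpha^{2\vt}/\gamma$. For the same system:
\begin{itemize}
\item if $\vt<1/2$, then $\rho^{-1}(Y^\eps_T-\bar Y_T)$ is not tight;
\item if $\vt=1/2$, it does not converge in law to $Z^{\rm G}_T$;
\item if $\vt>1/2$, Theorem \ref{T4}(ii) applies, and the left side of \eqref{rate} is $\gtrsim\alpha^{2\vt-1}$ for $\varphi(z)=\sin z_2$.
\end{itemize}

(ii) If $\vt=1/2$ and $\gamma\to0$, there are coefficients satisfying {\bf(A)} and {\bf(R$_\vt$)} such that $\E|Y^\eps_T-\bar Y_T|+\rho\gtrsim\rho^2|\log\alpha|$.
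\end{theorem}

In particular, $Y^\eps_T\to\bar Y_T$ in $L^1$ for all systems satisfying {\bf(A)} and {\bf(R$_\vt$)} if and only if $\Lambda\to0$.

\section{Cell problem and Poisson equation}

Put $h=\gamma F+H$ and
$$\sA=\partial_t+\cG(t,y):\nabla_y^2,\qquad L=\sL^y_\kappa+\alpha^2\sA+\alpha\rho\,h\cdot\nabla_y .$$
Then $\alpha^{-2}L$ is the space-time generator of \eqref{sde}. In this section $\alpha\le1$, $\kappa\le\kappa_0$ and $\rho\in[0,1]$ are free parameters, and {\bf(A$_H$)} is not used. In the \emph{microscopic variables} $(t/\alpha^2,x,y/\alpha)$ the operator $L$ has the same form with $\alpha=1$, and no constant in {\bf(A)} becomes worse.

Let $p=2(d_1+d_2+2)$. In microscopic variables, define
$$\|g\|_{\bL_m}=\sup_Q\jp{x_0}^{-m}\|g\|_{L^p(Q)},\qquad \|u\|_{\bW_m}=\sup_Q\jp{x_0}^{-m}\|u\|_{W^{1,2}_p(Q)},$$
where $Q=(t_0,t_0+1)\times B_1(x_0)\times B_1(y_0)$ runs over all unit cylinders. Let $\bL$ and $\bW$ be the unions of these spaces over $m$. We omit $m$ from a norm when it is some exponent independent of $\eps$; the exponent on the left of an inequality may be larger than the one on the right. By Sobolev embedding, in the original variables,
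\begin{equation}\label{sob}
|u|+|\nabla_xu|+\alpha|\nabla_yu|\lesssim\|u\|_{\bW_m}\jp x^m .
\end{equation}

We use four facts. The first is immediate from {\bf(A$_b$)}. In the others, the diffusion matrix is bounded and uniformly elliptic.

\begin{itemize}
\item[(F1)] For $k\ge0$, the function $L\jp x^{k+2}+\jp x^k$ is bounded above and tends to $-\infty$ as $|x|\to\infty$, uniformly in $t,y$ and the parameters.
\item[(F2)] (Krylov \cite{Kr1}.) An It\^o process $\xi$ in $\R^n$ with drift $\mathfrak b$ satisfies
$$\E\int_0^T|g(t,\xi_t)|\dif t\le C\Big(1+\E\int_0^T|\mathfrak b_t|\dif t\Big)\|g\|_{L^{n+1}} .$$
\item[(F3)] (Interior estimate \cite{Kr2}, after scaling.) Let $P=\partial_t+A:\nabla^2+\mathfrak b\cdot\nabla$, where $A$ is uniformly continuous in space, uniformly in time. Let $Q'$ be the double of $Q$ with the same initial time. For $1<r<\infty$,
$$\|u\|_{W^{1,2}_r(Q)}\le C\big(1+\|\mathfrak b\|_{L^\infty(Q')}\big)^C\big(\|u\|_{L^\infty(Q')}+\|Pu\|_{L^r(Q')}\big).$$
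\item[(F4)] (Harnack inequality \cite{KS}.) The transition kernels of such an operator satisfy $P_{t,t+1}(x,\cdot)\ge c_0P_{t+1/2,t+1}(0,\cdot)$ for $|x|\le R$. Here $c_0>0$ depends only on $R$, the dimension, the ellipticity and a local bound for the drift.
\end{itemize}

As usual, exhaustion by bounded cylinders shows that the Feynman--Kac expressions below belong to $W^{1,2}_{p,\rm loc}$ and solve the corresponding equations. By (F2), It\^o's formula applies to such functions.

Let $\alpha=1$ and let $(X,Y)$ be the diffusion generated by $L$. By (F1), $\E\jp{X_s}^k\le\jp x^k+C(s-t)$ for $k\ge2$. Apply (F2) to $|g|^2\varpi$, where $\varpi=(1+|x'|+|y'-y|)^{-k}$ with $k$ large. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{kry}
\E_{t,x,y}\int_t^{t+1}|g(s,X_s,Y_s)|\dif s\lesssim\|g\|_{\bL_m}\jp x^{m'} .
\end{equation}
Together with (F3), this shows that $\mathsf Rg=\E_{t,x,y}\int_t^\infty \mathrm e^{t-s}g(s,X_s,Y_s)\dif s$ solves $Lu-u=-g$ and satisfies $\|\mathsf Rg\|_\bW\lesssim\|g\|_\bL$.

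Write $u^\circ(t,y)=u(t,0,y)$. Fix a smooth $\chi:\R^{1+d_2}\to[0,1]$ equal to $1$ on $\{|t|\le1,|y|\le1\}$ and supported in $\{|t|\le4,|y|\le2\}$. In microscopic variables with an arbitrary origin, put $\chi_n=\chi(t/n^2,y/n)$.

\begin{theorem}[Cell problem]\label{cell}
There is $\rho_0>0$ such that, for $\rho\le\rho_0$ and $g\in\bL$, the equation
\begin{equation}\label{cp}
Lu=u^\circ-g\qquad\text{on }\R\times\R^{d_1+d_2}
\end{equation}
has a unique solution $u=Sg\in\bW$. It satisfies
\begin{equation}\label{loc}
\|Sg\|_\bW\lesssim\|g\|_\bL,\qquad \|\chi_nSg\|_\bW\lesssim\|\chi_ng\|_\bL+n^{-1}\|g\|_\bL\quad(n\ge1).
\end{equation}
The constants depend only on the weight exponent of $g$ and on the data in {\bf(A)}.
\end{theorem}

We write $\Pi g:=(Sg)^\circ$. This is a function of $(t,y)$, and $\|\Pi g\|_\infty\lesssim\|g\|_\bL$.

\begin{proof}
We may take $\alpha=1$. In Steps 1--3, $|g|\le\jp x^m$ and $g=0$ for $t\ge t_1$. We work on $\{t\ge t_0\}$ and obtain bounds independent of $t_0$ and $t_1$.

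\emph{Step 1: a prescribed slow path.} Let $\mathsf y$ be a continuous path, let $P_{t,s}$ be the kernels of $\sL_\kappa^{\mathsf y(t)}$, and put $U(t,x)=\int_t^\infty P_{t,s}g(s,\cdot,\mathsf y(s))(x)\dif s$. We claim that, uniformly in $\mathsf y$,
\begin{equation}\label{osc}
|U(t,x)-U(t,0)|\le C_mV(x),\qquad V(x):=\jp x^{m+2}.
\end{equation}
By (F1) there is $R$ such that $LV(x)+LV(x')\le-\jp x^m-\jp{x'}^m$ whenever $|x|\vee|x'|\ge R$. Let $\omega<\infty$ be the supremum over $t\ge t_0$ of the oscillation of $U(t,\cdot)$ on $\bar B_R$. Run two independent copies from $x$ and $x'$ until both lie in $\bar B_R$, or until time $t_1$. This gives
$$U(t,x)-U(t,x')\le\omega+V(x)+V(x').$$
For $x,x'\in\bar B_R$, the laws at time $t+1$ have a common part of mass $c_0$ by (F4). Applying the last inequality at time $t+1$ to the remaining parts, we get $\omega\le(1-c_0)\omega+C_m$. This proves \eqref{osc}.

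\emph{Step 2: the case $\rho=0$.} For any $\rho$, a solution vanishing for $t\ge t_1$ must be
\begin{equation}\label{volt}
u(t,x,y)=\E_{t,x,y}\int_t^{t_1}(g-u^\circ)(s,X_s,Y_s)\dif s .
\end{equation}
At $x=0$ this is a Volterra equation for $u^\circ$, with a unique bounded solution on $[t_0,t_1]$. So there is exactly one such $u$.

If $\rho=0$, then $Y$ is autonomous, and the term with $u^\circ$ in \eqref{volt} does not depend on $x$. Conditioning on $Y$ and using \eqref{osc}, we obtain $|u-u^\circ|\le C_m\jp x^{m+2}$. Since $u=\mathsf R(g+u-u^\circ)$, it follows that $|u|\le C_m\jp x^{m+2}$.

\emph{Step 3: small $\rho$.} Fix $R_0$ such that $L\jp x^2\le-1$ for $|x|\ge R_0$. Let $A<\infty$ be the supremum of $|u|$ over $\{t\ge t_0,\,|x|\le R_0\}$. Stopping when $X$ enters $\bar B_{R_0}$ and using (F1), we find
$$|u|\le2A\jp x^2+C_m\jp x^{m+2}.$$
By (F3), with $C$ and $m_1$ independent of $m$,
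$$|h\cdot\nabla_yu|\le CA\jp x^{m_1}+C_m\jp x^{m+m_1}.$$
Now $u$ solves the problem with $\rho=0$ and data $g+\rho h\cdot\nabla_yu$. Split these data according to the two terms above and apply Step 2 to each part. We get $A\le C'\rho A+C_m'$, with $C'$ independent of $m$. For $\rho\le\rho_0:=1/(2C')$ this bounds $A$, and then (F3) bounds $\|u\|_\bW$.

\emph{Step 4: general data.} For $g\in\bL$ put $u_1=\mathsf Rg$. Then $u$ solves \eqref{cp} if and only if $u-u_1$ solves it with data $u_1-u_1^\circ$. These data have a pointwise polynomial bound. So Step 3 covers every $g\in\bL$ that vanishes for large $t$. Applying it to $g\mathbf 1_{t<t_1}$ and letting $t_1\to\infty$ along a subsequence gives existence and the first bound in \eqref{loc}.

Let $u\in\bW$ be any solution. Then $\chi_nu$ vanishes for large $t$ and solves \eqref{cp} with data $\chi_ng-uL\chi_n-2\cG\nabla_y\chi_n\cdot\nabla_yu$. Therefore
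$$\|\chi_nu\|_\bW\lesssim\|\chi_ng\|_\bL+n^{-1}\|u\|_\bW .$$
This gives uniqueness and the second bound in \eqref{loc}.
\end{proof}

If $L'$ is another operator of the same kind, with solution operator $S'$, uniqueness gives
\begin{equation}\label{res}
S'g-Sg=S'(L'-L)Sg .
\end{equation}
We apply the theorem in particular with $\rho=0$ and with the coefficients of the fast equation frozen at $y$. For data $g(t,x)$ the solution depends only on $(t,x)$. We call it $S^y_\kappa g$.

\begin{lemma}\label{frozen}
The operator $\sL^y_\kappa$ has a unique invariant probability measure $\mu^y_\kappa$, and $|\mu^y_\kappa(g)|\lesssim\|g\|_\bL$ for $g=g(x)$. For such $g$ we have $(S^y_\kappa g)(0)=\mu^y_\kappa(g)$, $S^y_0g=\Phi^g$ and
\begin{equation}\label{kap}
\mu^y_\kappa(g)=\mu^y(g)+\kappa\,\mu^y_\kappa(c\cdot\nabla_x\Phi^g).
\end{equation}
If $\sigma$ and $b+\kappa c$ belong to $\cC^\vt$, then $S^y_\kappa:\bL\to\bW$ and $\mu^y_\kappa:\bL\to\R$ are $\vt$-H\"older in $y$.
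\end{lemma}

\begin{proof}
By (F1), invariant measures exist and have uniformly bounded moments of all orders. By \eqref{kry} they are bounded on $\bL$. It\^o's formula then gives $\mu^y_\kappa(\sL^y_\kappa u)=0$ for $u(x)\in\bW$. For $g=g(x)$, the solution $u=S^y_\kappa g$ does not depend on $t$, by uniqueness. Hence $u(0)=\mu^y_\kappa(g)$, which determines $\mu^y_\kappa$. Identity \eqref{kap} is $\mu^y_\kappa(\sL^y_\kappa\Phi^g)=0$. The last assertion follows from \eqref{res}.
\end{proof}

By \eqref{loc} and \eqref{res}, solutions depend continuously on the coefficients and data for bounded convergence in $L^p_{\rm loc}$. In particular, all frozen quantities are Borel in $(t,y)$. The next lemma compares $S$ with its frozen versions.

\begin{lemma}\label{freeze}
(i) Let $\alpha,\kappa\to0$ and $y_\eps\to y$. Fix $t$ and write $\tilde g(s,x,z)=g(t+\alpha^2s,x,y_\eps+\alpha z)$. Suppose that $g_\eps$ is bounded in $\bL$, and that $\tilde b\to b(\cdot,y)$ and $\tilde g_\eps\to g(x)$ in $L^p_{\rm loc}$. Then $\widetilde{Sg_\eps}\to S^y_0g$ locally uniformly, together with the first derivatives in $(x,z)$. In particular, $\Pi g_\eps(t,y_\eps)\to\mu^y(g)$.

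(ii) Let $\kappa'\in\{0,\kappa\}$ and $\sigma,\,b+\kappa'c,\,g\in\cC^\vt$. Put $w(\cdot,\cdot,y)=S^y_{\kappa'}g(\cdot,\cdot,y)$. Then
$$|Sg-w|+|\nabla_xSg-\nabla_xw|+\alpha|\nabla_ySg|\lesssim(\alpha^\vt+\kappa-\kappa')\jp x^m .$$
If $\kappa'=0$ and $g$ is also $\vt/2$-H\"older in $t$ with polynomial weight, then $w$ may be replaced by $\Phi^g$.
\end{lemma}

\begin{proof}
(i) Put $w_0=S^y_0g$. Then $Sg_\eps-w_0=S\big(g_\eps-g+(L-\sL_0^y)w_0\big)$. The data on the right are bounded in $\bL$. After multiplication by $\chi_n$, centered at $(t,y_\eps)$, they tend to $0$ in $\bL_m$ for large $m$. Use \eqref{loc} and let $n\to\infty$.

(ii) Fix $(t_0,y_0)$, center the cutoffs there, and put $w_0=w(\cdot,\cdot,y_0)$. Then $Sg-w_0=Sg'$, where
$$g'=g-g(\cdot,\cdot,y_0)+(\sL^y_\kappa-\sL^{y_0}_{\kappa'})w_0 .$$
The piece $(\chi_{2^{k+1}}-\chi_{2^k})g'$ has norm $\lesssim(2^k\alpha)^\vt+\kappa-\kappa'$ and vanishes on the support of $\chi_{2^{k-1}}$. By \eqref{loc} and \eqref{sob}, its contribution at $(t_0,x,y_0)$ is at most $C2^{-k}\jp x^m$ times this norm. Since $\vt<1$, we can sum over $k$. For the last assertion, use $w_0=\Phi^g(t_0,\cdot,y_0)$ and subtract $g(t_0,\cdot,y_0)$ instead.
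\end{proof}

We say that $g_\eps\to g$ \emph{microscopically} if $|g_\eps|\lesssim\jp x^m$ and $\tilde g_\eps\to g(t,\cdot,y)$ in $L^p_{\rm loc}$ at the following points:
\begin{itemize}
\item in case {\bf(M)}, for a.e.\ $(t,y)$, with $y_\eps=y$;
\item in case {\bf(H)}, for a.e.\ $t$, every $y$ and all $y_\eps\to y$.
\end{itemize}
By Lebesgue's differentiation theorem for functions with values in $L^p_{\rm loc}(\R^{d_1})$, each of $b,F,\bar F,H$ converges microscopically to itself. In case {\bf(H)}, apply that theorem in $t$ for a countable dense set of $y$, and use the H\"older continuity.

\section{Strong convergence in the averaging principle}

For processes, $O(A)$ means $\nn{\cdot}_q\lesssim A$ for every $q$, and $o(A)$ is understood in the same way. In case {\bf(M)} we put $\vt=1/2$, only to fix notation.

\subsection{Strong fluctuation estimates}

With all integrands evaluated at $(s,X^\eps_s,Y^\eps_s)$, set
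$$\cI(g)_t=\int_0^tg\,\dif s,\qquad M(u)_t=\int_0^t\nabla_xu\,\sigma\,\dif W^1_s+\int_0^t\alpha\nabla_yu\,G\,\dif W^2_s .$$
It\^o's formula for $\jp{X^\eps}^{k+2}$ and (F1) give, for every $k$,
$$\E\int_0^T\jp{X^\eps_s}^k\dif s\lesssim1,\qquad \E\sup_{s\le T}\jp{X^\eps_s}^k\lesssim\alpha^{-2}.$$
Since $k$ is arbitrary, $\jp{X^\eps}^m=O(\alpha^{\vt-1})$. By \eqref{sob} and It\^o's formula, for $u\in\bW$,
\begin{equation}\label{ito}
M(u)=O(\|u\|_\bW),\qquad \cI(Lu)=-\alpha M(u)+O(\alpha^{1+\vt}\|u\|_\bW).
\end{equation}
Taking $u=Sg$, we obtain
\begin{equation}\label{basic}
\cI(g)=\cI(\Pi g)+\alpha M(Sg)+O(\alpha^{1+\vt}\|g\|_\bL).
\end{equation}
This is all we need in case {\bf(M)}.

Now assume {\bf(R$_\vt$)}. Put $\kappa'=\kappa$ if $c\in\cC^\vt$, and $\kappa'=0$ otherwise. Define
$$\kappa''=\kappa-\kappa',\qquad \bar B_\eps=\gamma^{-1}\mu^y_{\kappa'}(h),\qquad f_\eps=h-\gamma\bar B_\eps .$$
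Let $\varsigma=\gamma$ in Regime 1 and $\varsigma=\kappa$ otherwise. Iterating \eqref{kap} and using {\bf(A$_H$)}, we get
\begin{equation}\label{Bexp}
\bar B_\eps=\bar B\quad\text{if }\kappa'=0,\qquad\qquad \|\bar B_\eps-\bar B-\nu e\|_\infty\lesssim\nu\varsigma\quad\text{if }\kappa'=\kappa .
\end{equation}
Let $\mathcal X$ be the space of $f\in\cC^\vt$ with the fixed weight $m_0$ and with $\mu^y_{\kappa'}(f(t,\cdot,y))=0$ for all $(t,y)$. Denote its natural norm by $|f|_{\mathcal X}$. By Lemma \ref{frozen}, $|f_\eps|_{\mathcal X}\lesssim1$.

The following estimate does not require $\Lambda\to0$.

\begin{lemma}\label{key}
Assume {\bf(R$_\vt$)} and put $\delta=\rho+\alpha^\vt+\kappa''$. There is a linear map $\mathsf D:\mathcal X\to L^\infty(\R^{1+d_2})$ such that
$$\|\mathsf Df\|_\infty\lesssim(\Lambda+\kappa''/\gamma)|f|_{\mathcal X},\qquad
\gamma^{-1}\cI(f)=\cI(\mathsf Df)+\rho M(Sf)+O(\rho\delta|f|_{\mathcal X}).$$
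\end{lemma}

\begin{proof}
Let $|f|_{\mathcal X}=1$. All constructions below are linear in $f$.

\emph{Step 1: the first corrector.} Let $w=S^y_{\kappa'}f(\cdot,\cdot,y)$ and $u=w-\mu^y_{\kappa'}(w)$. Integrating the equation for $w$ against $\mu^y_{\kappa'}$ gives $\alpha^2\partial_t\mu^y_{\kappa'}(w)=w^\circ$. Hence
$$(\alpha^2\partial_t+\sL^y_{\kappa'})u=-f .$$
By Lemma \ref{frozen}, the map $y\mapsto u(\cdot,\cdot,y)$ is bounded and $\vt$-H\"older with values in $\bW$.

Let $u=\sum_{j\ge0}u_j$ be the Littlewood--Paley decomposition in $y$, where $u_j$ has frequencies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$. Then $\|\nabla_y^\ell u_j(\cdot,\cdot,y)\|_\bW\lesssim2^{j(\ell-\vt)}$, uniformly in $y$. Choose $j_0$ with $2^{-j_0}\le\alpha<2^{1-j_0}$, and put $u_*=\sum_{j\le j_0}u_j$. Then $\|u_*\|_\bW\lesssim1$ and
$$Lu_*=-f+R,\qquad R=\kappa''c\cdot\nabla_xu_*+\sum_{j\ge0}\cM_ju_j,$$
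where
$$\cM_j=\alpha\rho\,h\cdot\nabla_y+\alpha^2\cG:\nabla_y^2\quad(j\le j_0),\qquad \cM_j=-(\alpha^2\partial_t+\sL^y_{\kappa'})\quad(j>j_0).$$
We have $\|\cM_ju_j\|_\bL\lesssim n_j$, with
$$n_j=(\alpha\rho2^j+\alpha^24^j)2^{-j\vt}\quad(j\le j_0),\qquad n_j=2^{-j\vt}\quad(j>j_0).$$
Summing geometric series gives
\begin{equation}\label{sums}
\sum_jn_j\lesssim\alpha^\vt,\quad \sum_j\frac{2^{-j\vt}n_j}{\gamma}\lesssim\Lambda,\quad \sum_j\frac{2^{-j}n_j}{\gamma}\lesssim\rho\delta,\quad \sup_j\frac{2^{j(\vt-1)}n_j}{\gamma}\lesssim\rho .
\end{equation}
The logarithm in $\Lambda$ comes from the part $\rho^2\sum_{j\le j_0}2^{j(1-2\vt)}$ of the second sum.

Next, $\nabla_xu=\nabla_xw$ and $|\nabla_x(u-u_*)|+\alpha|\nabla_yu_*|\lesssim\alpha^\vt\jp x^m$. So Lemma \ref{freeze}(ii) gives $M(u_*)=M(Sf)+O(\delta)$. Apply \eqref{ito} to $u_*$ and \eqref{basic} to $R$. Since $\|R\|_\bL\lesssim\delta$, we obtain
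\begin{equation}\label{s1}
\gamma^{-1}\cI(f)=\gamma^{-1}\cI(\Pi R)+\rho M(Sf)+O(\rho\delta).
\end{equation}

\emph{Step 2: a commutator estimate.} Let $\tau_zg(t,x,y)=g(t,x,y-z)$. The operator $\tau_zS\tau_{-z}$ solves the cell problem with translated coefficients. By \eqref{res},
\begin{equation}\label{comm}
\|\tau_z\Pi g-\Pi\tau_zg\|_\infty\lesssim(|z|^\vt+\kappa'')\|g\|_\bL .
\end{equation}
The coefficients of $\cM_j$ are $\vt$-H\"older in $y$, so
$$\|\tau_z\cM_ju_j-\cM_j\tau_zu_j\|_\bL\lesssim|z|^\vt n_j .$$
Let $k$ be a kernel whose Fourier transform is smooth, compactly supported away from $0$, and equal to $1$ on $\{1/2\le|\xi|\le2\}$. Put $k_j=2^{jd_2}k(2^j\cdot)$ and $\pi_j=\gamma^{-1}\Pi\cM_ju_j$, so that $\|\pi_j\|_\infty\lesssim n_j/\gamma$. For $j\ge1$ we have $u_j=k_j*u_j$, and therefore
$$\pi_j-k_j*\pi_j=\gamma^{-1}\int k_j(z)\big(\Pi\cM_j\tau_z-\tau_z\Pi\cM_j\big)u_j\,\dif z .$$
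The right side is bounded by $C(2^{-j\vt}+\kappa'')n_j/\gamma$. Define
$$\mathsf D_0f=\frac{\kappa''}{\gamma}\Pi(c\cdot\nabla_xu_*)+\pi_0+\sum_{j\ge1}(\pi_j-k_j*\pi_j),\qquad \phi=\sum_{j\ge1}k_j*\pi_j .$$
Then $\gamma^{-1}\Pi R=\mathsf D_0f+\phi$, and $\|\mathsf D_0f\|_\infty\lesssim\Lambda+\kappa''/\gamma$ by \eqref{sums}.

\emph{Step 3: the second corrector.} We solve $\sA\psi=-\phi$ approximately by Levi's parametrix. Let $k^z_{j,t,s}$ be the convolution of $k_j$ with the centered Gaussian density of covariance $2\int_t^s\cG(r,z)\dif r$. The Fourier support of $k_j$ gives
$$|\nabla^\ell k^z_{j,t,s}(y)|\lesssim2^{j(\ell+d_2)}\mathrm e^{-c_04^j(s-t)}(1+2^j|y|)^{-d_2-2},\qquad \ell=0,1,2 .$$
Put
$$\psi_j(t,y)=\int_t^\infty\!\!\int k^z_{j,t,s}(y-z)\pi_j(s,z)\,\dif z\,\dif s .$$
Then $\|\nabla^\ell\psi_j\|_\infty\lesssim2^{j(\ell-2)}n_j/\gamma$, and
$$\sA\psi_j+k_j*\pi_j=\int_t^\infty\!\!\int\big(\cG(t,y)-\cG(t,z)\big):\nabla^2k^z_{j,t,s}(y-z)\,\pi_j(s,z)\,\dif z\,\dif s .$$
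Since $\cG$ is Lipschitz, the right side is bounded by $C2^{-j}n_j/\gamma$. By \eqref{sums}, the function $\psi=\sum_{j\ge1}\psi_j$ satisfies
$$\|\psi\|_\infty+\|\nabla\psi\|_\infty+\|\sA\psi+\phi\|_\infty\lesssim\rho\delta,\qquad \sup_t\|\nabla\psi(t,\cdot)\|_{C_b^\vt}\lesssim\rho .$$
Apply It\^o's formula to $\psi(t,Y^\eps_t)$. Since $h=f_\eps+\gamma\bar B_\eps$ with $\bar B_\eps$ bounded, we get
\begin{equation}\label{s3}
\cI(\phi)=\gamma^{-1}\cI(\mathsf Tf)+O(\rho\delta),\qquad \mathsf Tf:=f_\eps\cdot\nabla\psi .
\end{equation}

\emph{Step 4: iteration.} The function $\nabla\psi$ does not depend on $x$. Hence $\mathsf Tf$ is centered and has the same weight $m_0$, and $|\mathsf Tf|_{\mathcal X}\le C\rho|f|_{\mathcal X}$. By \eqref{s1} and \eqref{s3},
$$\gamma^{-1}\cI(f)=\cI(\mathsf D_0f)+\rho M(Sf)+\gamma^{-1}\cI(\mathsf Tf)+O(\rho\delta|f|_{\mathcal X}).$$
We iterate this identity. For fixed small $\eps$, $\gamma^{-1}\cI(\mathsf T^nf)\to0$ as $n\to\infty$. The martingale terms with $n\ge1$ add up to $O(\rho^2)$. So the lemma holds with $\mathsf D=\sum_{n\ge0}\mathsf D_0\mathsf T^n$.
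\end{proof}

\subsection{Zvonkin's transformation}

In this subsection, cylinders refer to the original variables. Let $\mathcal H=L^\infty(\R;C_b^\vt(\R^{d_2}))$. By the maximum principle, (F3) and scaling, the bounded solution of $\sA v-\lambda v=-g$, $\lambda\ge1$, satisfies
\begin{equation}\label{zv}
\|\nabla v\|_{\mathcal H}\le C\lambda^{(\vt-1)/2}\|g\|_\infty .
\end{equation}
Let $B$ be bounded and let $\lambda$ be large in terms of $\|B\|_\infty$. By contraction, there is a unique bounded $v$ with bounded gradient such that
$$\sA v-\lambda v+\nabla\Gamma\,B=0,\qquad \Gamma(t,y):=y+v(t,y),$$
and $|\nabla v|\le1/2$. We call $\Gamma$ the Zvonkin map of $B$. By (F3), $v$ is bounded in $W^{1,2}_r$ on all unit cylinders, for every $r<\infty$. In particular, $\nabla\Gamma$ is H\"older in $(t,y)$.

Put $\Sigma=\nabla\Gamma\,G$. The \emph{defect} of a continuous adapted process $Y$ is
$$N_t=\Gamma(t,Y_t)-\Gamma(0,y)-\lambda\int_0^tv(s,Y_s)\dif s-\int_0^t\Sigma(s,Y_s)\dif W^2_s .$$
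It vanishes for the solution $\xi$ of \eqref{av}.

\begin{lemma}\label{stab}
We have $\nn{Y-\xi}_q\le C\nn{N}_{2q}$, where $C$ depends on $B$ only through $\|B\|_\infty$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $\mathsf Mg(t,y)$ be the supremum, over $r\le1$, of the $L^{d_2+1}$-averages of $g(t,\cdot)$ on $B_r(y)$. Morrey's inequality and the boundedness of $\Sigma$ give
\begin{equation}\label{mor}
|\Sigma(t,y')-\Sigma(t,y)|\lesssim\big(1+\mathsf M\nabla\Sigma(t,y)\big)|y'-y| .
\end{equation}
The process $U_t=\Gamma(t,Y_t)-\Gamma(t,\xi_t)$ is comparable in size to $Y_t-\xi_t$. It therefore solves a linear equation
\begin{equation}\label{linear}
U_t=N_t+\int_0^t\mathfrak a_sU_s\dif s+\sum_k\int_0^t\mathfrak s^k_sU_s\dif W^{2,k}_s,
\end{equation}
with $|\mathfrak a|\lesssim1$ and $|\mathfrak s_s^k|\lesssim1+\mathsf M\nabla\Sigma(s,\xi_s)$. By the maximal inequality, $\mathsf M\nabla\Sigma$ is bounded in $L^r$ on unit cylinders for every $r<\infty$. The argument for \eqref{kry}, H\"older's inequality and Khasminskii's lemma show that $\int_0^T|\mathfrak s|^2\dif s$ has exponential moments of all orders. Hence the fundamental matrix $K$ of \eqref{linear} and its inverse are $O(1)$. The claim follows from the formula
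$$U=N+K\int_0^\cdot K^{-1}\Big[\Big(\mathfrak a-\sum_k(\mathfrak s^k)^2\Big)N\dif s+\sum_k\mathfrak s^kN\dif W^{2,k}\Big]$$
and the Burkholder and H\"older inequalities.
\end{proof}

Suppose that $B_\eps$ are uniformly bounded and converge a.e.\ to $\bar B$. Let $\xi^\eps$ be the corresponding solutions of \eqref{av}, and let $\Gamma_\eps,\Gamma$ be the Zvonkin maps of $B_\eps,\bar B$ with a common $\lambda$. Then
\begin{equation}\label{conv}
\xi^\eps-\bar Y=o(1),\qquad \Gamma_\eps\to\Gamma\ \text{ in }W^{1,2}_{r,\rm loc}\text{ for all }r<\infty .
\end{equation}
Indeed, the defect of $\xi^\eps$ with respect to $\Gamma$ is
\begin{equation}\label{def}
\int_0^t\big(\nabla\Gamma\,(B_\eps-\bar B)\big)(s,\xi^\eps_s)\dif s,
\end{equation}
which is $o(1)$ by (F2). For the second claim, $v_\eps$ and $\nabla v_\eps$ converge locally uniformly by compactness and uniqueness. Then apply (F3) to $v_\eps-v$.

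\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

For a matrix field $A\in\mathcal H$, define
$$\mathsf EA=A\bar B_\eps+\mathsf D(Af_\eps)\quad\text{in case {\bf(H)}},\qquad \mathsf EA=\Pi(AF)\quad\text{in case {\bf(M)}}.$$
In case {\bf(M)} we put $f_\eps=F$. By Lemma \ref{key} or by \eqref{basic}, $\|\mathsf EA\|_\infty\lesssim\|A\|_{\mathcal H}$. Moreover, uniformly for $A$ bounded in $\mathcal H$,
\begin{equation}\label{both}
\gamma^{-1}\cI(Ah)=\cI(\mathsf EA)+\rho M\big(S(Af_\eps)\big)+o(\rho).
\end{equation}
By \eqref{zv} and contraction, for a large $\lambda$ independent of $\eps$, the linear equation
\begin{equation}\label{fix}
\sA v_\eps-\lambda v_\eps+\mathsf E(I+\nabla v_\eps)=0
\end{equation}
has a bounded solution with $\|\nabla v_\eps\|_{\mathcal H}\le1/2$. Define
$$\Gamma_\eps=y+v_\eps,\qquad \hat B_\eps=(\nabla\Gamma_\eps)^{-1}\mathsf E(\nabla\Gamma_\eps).$$
The drifts $\hat B_\eps$ are bounded independently of $\eps$ and $\lambda$, and $\Gamma_\eps$ is the Zvonkin map of $\hat B_\eps$. By It\^o's formula and \eqref{both}, the defect of $Y^\eps$ with respect to $\Gamma_\eps$ is
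\begin{equation}\label{N}
N^\eps=\gamma^{-1}\cI(\nabla\Gamma_\eps h)-\cI(\mathsf E\nabla\Gamma_\eps)=\rho M(u_\eps)+o(\rho),\qquad u_\eps:=S(\nabla\Gamma_\eps f_\eps).
\end{equation}
So $N^\eps=O(\rho)$, and Lemma \ref{stab} gives \eqref{ren}.

In case {\bf(H)}, Lemma \ref{key} gives
\begin{equation}\label{hatB}
\|\hat B_\eps-\bar B_\eps\|_\infty\lesssim\Lambda+\kappa''/\gamma .
\end{equation}
Since $\kappa''=0$ in Regime 2, we have $\kappa''/\gamma\le\nu$. With \eqref{Bexp}, this yields $\|\hat B_\eps-\bar B\|_\infty\lesssim\nu+\Lambda$. By \eqref{def} and Lemma \ref{stab}, $\hat Y^\eps-\bar Y=O(\nu+\Lambda)$.

In case {\bf(M)}, fix a point $(t,y)$ at which $b$ and $F$ converge microscopically. The matrices $\nabla\Gamma_\eps$ are equicontinuous. Along any subsequence for which $\nabla\Gamma_\eps(t,y)\to A$, Lemma \ref{freeze}(i) gives $\Pi(\nabla\Gamma_\eps F)(t,y)\to A\bar F(t,y)$. Hence $\hat B_\eps\to\bar B$ a.e., and $\hat Y^\eps-\bar Y=o(1)$ by \eqref{conv}.

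Together with \eqref{ren}, these estimates prove both theorems. \qed

\section{Central limit theorems}

\subsection{Linearization and convergence of the brackets}

From now on $\Gamma,v,\Sigma$ refer to $\bar B$, and $\Sigma^k$ is the $k$th column of $\Sigma$. Put $A_t=\nabla\Gamma(t,\bar Y_t)$. Let $\cS(N)$ be the solution of \eqref{linear} with
$$\mathfrak a_t=\lambda\nabla v(t,\bar Y_t)A_t^{-1},\qquad \mathfrak s^k_t=\nabla\Sigma^k(t,\bar Y_t)A_t^{-1},$$
and let $K$ be the fundamental matrix of this equation. As in Lemma \ref{stab}, $\nn{\cS(N)}_q\lesssim\nn N_{2q}$. If $N$ is a semimartingale with $N_0=0$ and zero covariation with $W^2$, then
\begin{equation}\label{voc}
\cS(N)=K\int_0^\cdot K^{-1}\dif N .
\end{equation}

\begin{lemma}\label{lin}
In the setting of \eqref{conv}, let $Y$ be a process, depending on $\eps$, whose defect $N$ with respect to $\Gamma_\eps$ is $O(\eta)$, where $\eta\to0$. Then
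$$\eta^{-1}(Y-\xi^\eps)=A^{-1}\cS(N/\eta)+o(1).$$
In particular, $J_t=\nabla_y\bar Y_t$ exists and equals $A_t^{-1}K_tA_0$.
\end{lemma}

\begin{proof}
Put $\Delta=Y-\xi^\eps$ and $U=\Gamma_\eps(\cdot,Y)-\Gamma_\eps(\cdot,\xi^\eps)$. By Lemma \ref{stab}, $\Delta=O(\eta)$. By \eqref{conv} and the equicontinuity of $\nabla\Gamma_\eps$,
$$U=A\Delta+o(\eta),\qquad v_\eps(\cdot,Y)-v_\eps(\cdot,\xi^\eps)=\nabla v(\cdot,\bar Y)\Delta+o(\eta).$$
Let $\Sigma_\eps=\nabla\Gamma_\eps G$, and let $\Sigma^{(n)}$ be a mollification of $\Sigma$ in $y$. Apply Morrey's inequality to $\Sigma_\eps-\Sigma^{(n)}$ and Taylor's formula to $\Sigma^{(n)}$. This gives
$$|\Sigma_\eps(s,Y_s)-\Sigma_\eps(s,\xi^\eps_s)-\nabla\Sigma(s,\bar Y_s)\Delta_s|\le r_s|\Delta_s|,$$
where
$$r_s=C\,\mathsf M(\nabla\Sigma_\eps-\nabla\Sigma^{(n)})(s,\xi^\eps_s)+|\nabla\Sigma^{(n)}-\nabla\Sigma|(s,\bar Y_s)+C_n\big(|\Delta_s|+|\xi^\eps_s-\bar Y_s|\big).$$
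By (F2), the maximal inequality and \eqref{conv}, all moments of $\int_0^Tr_s^2\dif s$ tend to $0$ if we let $\eps\to0$ and then $n\to\infty$. Hence $U/\eta=\cS(N/\eta+o(1))$, which proves the first claim.

For the second, take $B_\eps=\bar B$ and let $Y$ be the solution started at $y+\eta z$. Its defect is the constant $\Gamma(0,y+\eta z)-\Gamma(0,y)$.
\end{proof}

\begin{lemma}\label{lln}
Assume {\bf(H)} or {\bf(M)}. If $g_\eps\to g$ microscopically, then $\cI(g_\eps)=\int_0^\cdot\bar g(s,\bar Y_s)\dif s+o(1)$.
\end{lemma}

\begin{proof}
By \eqref{basic} we may replace $g_\eps$ by the bounded function $\Pi g_\eps$. By Theorem \ref{T1}, $Y^\eps-\bar Y=o(1)$.

In case {\bf(H)}, Lemma \ref{freeze}(i) gives $\Pi g_\eps(t,y_\eps)\to\bar g(t,y)$ for a.e.\ $t$ and all $y_\eps\to y$. The claim follows by dominated convergence.

In case {\bf(M)}, $\Pi g_\eps\to\bar g$ a.e. Since $H=0$, (F2) holds for $Y^\eps$ uniformly in $\eps$. So we may replace $\Pi g_\eps$ by $\bar g$, and then approximate $\bar g$ by continuous functions.
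\end{proof}

\subsection{Proof of Theorem \ref{T3}}

The functions $f_\eps$ converge microscopically to $F$ or $F-\bar F$ in Regime 0, and to $H$ otherwise. Also $\nabla\Gamma_\eps\to\nabla\Gamma$ locally uniformly. By Lemma \ref{freeze}(i), the function $u_\eps$ in \eqref{N} satisfies
$$\nabla_xu_\eps\to\nabla\Gamma\,\nabla_x\Theta,\qquad \alpha\nabla_yu_\eps\to0\qquad\text{microscopically},$$
and the convergence is locally uniform in microscopic variables. We may thus apply Lemma \ref{lln} to quadratic expressions in these gradients. It shows that the $W^2$-part of $M(u_\eps)$ is $o(1)$, and that
\begin{equation}\label{br}
\cI\big(\nabla_xu_\eps\,\sigma\sigma^*(\nabla_xu_\eps)^*\big)=\int_0^\cdot A_s\zeta^2(s,\bar Y_s)A_s^*\,\dif s+o(1).
\end{equation}
By \eqref{N}, \eqref{voc} and Lemma \ref{lin},
\begin{equation}\label{rep}
\rho^{-1}(Y^\eps-\hat Y^\eps)=A^{-1}K\mathfrak m^\eps+o(1),\qquad \mathfrak m^\eps_t=\int_0^tK_s^{-1}\nabla_xu_\eps\,\sigma\,\dif W^1_s .
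\end{equation}

The process $W^1$ remains a Brownian motion when the filtration is enlarged by the whole path of $W^2$. So $\mathfrak m^\eps$ is a martingale conditionally on $W^2$. The processes $A$, $K$ and $\hat Y^\eps$ are functionals of $W^2$, and therefore \eqref{rep} gives \eqref{cond}.

By \eqref{br} and the continuity of $K^{-1}$, the bracket $[\mathfrak m^\eps]_t$ converges in probability, uniformly in $t$, to
$$Q_t=\int_0^tK_s^{-1}A_s\zeta^2(s,\bar Y_s)(K_s^{-1}A_s)^*\dif s .$$
This is a functional of $W^2$. Along subsequences, we apply the martingale central limit theorem \cite[Theorem 7.1.4]{EK} conditionally on $W^2$. It gives
$$(W^2,\mathfrak m^\eps)\Rightarrow\Big(W^2,\int_0^\cdot K^{-1}A\zeta\,\dif\tilde W\Big).$$
Since $A_t^{-1}K_tK_s^{-1}A_s=J_tJ_s^{-1}$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{T4}}

Since $\vt>1/2$, we have $\Lambda=\rho(\alpha^{2\vt-1}+\rho)=o(\rho)$. In particular, {\bf(H)} holds and $Y^\eps-\bar Y=O(\eta)$.

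(i) By \eqref{Bexp} and \eqref{hatB}, $\|\hat B_\eps-\bar B-\nu e\|_\infty=o(\eta)$. Here we use that $\nu=o(\eta)$ if $c\notin\cC^\vt$. By \eqref{def} and (F2), the defect of $\hat Y^\eps$ with respect to $\Gamma$ is $\nu\int_0^\cdot A_se(s,\bar Y_s)\dif s+o(\eta)$. Lemma \ref{lin} and \eqref{voc} give
$$\eta^{-1}(\hat Y^\eps-\bar Y)=(1-\theta)Z^{\rm D}+o(1).$$
It remains to add this to the limit in Theorem \ref{T3}, multiplied by $\theta$.

(ii) By Lemma \ref{frozen}, $\bar B$ and $e$ belong to $C_b^{\vt/2,\vt}$. Schauder's estimate \cite[Chapter IV]{LSU} gives $v\in C_b^{1+\vt/2,2+\vt}$. So $\nabla v$ and $\nabla\Sigma$ are $\vt$-H\"older in $y$, and by Taylor's formula the error in Lemma \ref{lin} is $O(\eta^\vt)$ when $B_\eps=\bar B$.

The defect of $Y^\eps$ with respect to $\Gamma$ is
$$\gamma^{-1}\cI(\nabla\Gamma f_\eps)+\cI\big(\nabla\Gamma(\bar B_\eps-\bar B)\big).$$
We expand the first term by Lemma \ref{key}, and the second by \eqref{Bexp}. Up to $C\varsigma\jp x^{m_0}$, the function $f_\eps$ equals $F-\bar F$ in Regime 0 and $H$ otherwise. So Lemma \ref{freeze}(ii) gives
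$$M\big(S(\nabla\Gamma f_\eps)\big)=\int_0^\cdot\nabla\Gamma\,\nabla_x\Theta\,\sigma\,\dif W^1+O(\alpha^\vt+\varsigma).$$
Combining these facts with \eqref{voc}, we obtain
\begin{equation}\label{rep2}
Z^\eps=\frac\nu\eta Z^{\rm D}+\frac\rho\eta A^{-1}K\mathfrak m+O(\alpha^{2\vt-1}+\eta^\vt+\varsigma),\quad \mathfrak m=\int_0^\cdot K^{-1}\nabla\Gamma\,\nabla_x\Theta\,\sigma\,\dif W^1 .
\end{equation}
Here $\nabla\Gamma$, $\nabla_x\Theta$ and $\sigma$ are evaluated along $(X^\eps,Y^\eps)$.

Let $g=(\nabla\Gamma\,\nabla_x\Theta\,\sigma)(\nabla\Gamma\,\nabla_x\Theta\,\sigma)^*$. By \eqref{basic} and Lemma \ref{freeze}(ii), $\cI(g)=\int_0^\cdot\bar g(s,\bar Y_s)\dif s+O(\eta^\vt)$. Integrating by parts against the It\^o process $K^{-1}$, we get
\begin{equation}\label{br2}
[\mathfrak m]-Q=O(\eta^\vt).
\end{equation}

Now fix $t$ and condition on $W^2$. For $\phi\in C_b^2$, let $P_V\phi$ be the convolution of $\phi$ with the centered Gaussian law of covariance $V$. For $r>0$ put $V_s=Q_t+2rI-[\mathfrak m]_s$. By It\^o's formula, $P_{V_s}\phi(\mathfrak m_s)$ is a bounded martingale until an eigenvalue of $V_s$ reaches $r/2$. On the event $\{|[\mathfrak m]_t-Q_t|\le r\}$ this does not happen before time $t$, and $V_t\le3rI$. Therefore
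$$\big|\E[\phi(\mathfrak m_t)\,|\,W^2]-P_{Q_t}\phi(0)\big|\lesssim r\|\nabla^2\phi\|_\infty+\|\phi\|_\infty\,\mathbb P\big(|[\mathfrak m]_t-Q_t|>r\,\big|\,W^2\big).$$
Take $\phi(z)=\varphi\big(\frac\nu\eta Z^{\rm D}_t+\frac\rho\eta A_t^{-1}K_tz\big)$ and $r=\eta^{\vt'}$. By \eqref{br2} with a high moment, the expectation of the right side is $\lesssim\eta^{\vt'}$. Since $\varsigma\le\eta$ in Regimes 0 and 2, \eqref{rate} follows from \eqref{rep2}. \qed

\section{Optimality of the rates and thresholds}

In this section $\sigma=\sqrt2$ and $G=I$. We use the Weierstrass functions
$$w_1(r)=\sum_{j\ge1}2^{-j\vt}\cos(2^jr),\qquad w_2(r)=\sum_{j\ge1}2^{-j\vt}\sin(2^jr),$$
which belong to $C_b^\vt(\R)$.

\begin{proof}[Proof of Theorem \ref{T5}(i)]
Take $b=w_1(y_1)-x$. Let the slow drift be $\gamma^{-1}\big(0,(x-w_1(y_1))w_1(y_1)\big)$, regarded as $F$ in Regime 0 and as $\gamma^{-1}H$ in Regime 1. Then $\mu^y$ is Gaussian with mean $w_1(y_1)$, so the drift is centered and $\bar B=0$. Start from $y=0$ and $x=w_1(0)$.

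The first coordinate of $Y^\eps$ is a Brownian motion $\mathsf W$. Put $\omega_t=w_1(\mathsf W_t)$. Then $X^\eps=\ell+\mathsf O$, where $\mathsf O$ is a centered Ornstein--Uhlenbeck process independent of $W^2$, and
$$\alpha^2\dot\ell=-D,\qquad D:=\ell-\omega,\qquad \ell_0=\omega_0 .$$
We have $\omega D=-D^2-\alpha^2\ell\dot\ell$. So the second coordinate of $\rho^{-1}(Y^\eps_T-\bar Y_T)$ is
$$\mathsf Z=-\mathsf A-\frac\alpha2(\ell_T^2-\ell_0^2)+\frac1\alpha\int_0^T\omega_s\mathsf O_s\dif s,\qquad \mathsf A:=\frac1\alpha\int_0^TD_s^2\dif s .$$
Given $W^2$, the variable $\mathsf Z$ is Gaussian with bounded variance, and its mean differs from $-\mathsf A$ by at most $C\alpha$. We claim that
\begin{equation}\label{Abd}
\E\mathsf A\gtrsim\alpha^{2\vt-1},\qquad \E\mathsf A^2\lesssim\alpha^{4\vt-2}.
\end{equation}
The upper bound follows from $\|D_t\|_{L^4}\lesssim\alpha^\vt$, which is clear on solving for $\ell$. For the lower bound, the identity
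$$\omega_t-\omega_{t-\alpha^2}=D_{t-\alpha^2}-D_t-\alpha^{-2}\int_{t-\alpha^2}^tD_s\dif s$$
gives $\int_{T/2}^T\E|\omega_t-\omega_{t-\alpha^2}|^2\dif t\le9\alpha\,\E\mathsf A$. For $t\in[T/2,T]$, the density of $\mathsf W_{t-\alpha^2}$ modulo $2\pi$ is bounded below. By Parseval's identity,
$$\E|\omega_t-\omega_{t-\alpha^2}|^2\gtrsim\sum_j4^{-j\vt}\big(1-\mathrm e^{-4^j\alpha^2/2}\big)\gtrsim\alpha^{2\vt}.$$
This proves \eqref{Abd}. Hence $-\E\mathsf Z\gtrsim\alpha^{2\vt-1}$, which is the asserted lower bound for the error.

If $\vt<1/2$, then \eqref{Abd} and the Paley--Zygmund inequality show that $\mathsf Z$ is not tight. If $\vt=1/2$, then $\mathsf Z$ is bounded in $L^2$ and its mean stays away from $0$, while $Z^{\rm G}_T$ is centered. If $\vt>1/2$, the inequality $\sin r\ge r-r^2$ for $r\ge0$ gives
$$-\E\sin\mathsf Z\ge c_0\E\mathsf A-C\E\mathsf A^2-C\alpha\gtrsim\alpha^{2\vt-1},$$
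while the law of $Z^{\rm G}_T$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(ii)]
Take $\vt=1/2$, $b=-x$, $F=0$ and $H=x\,(w_1(y_1),w_2(y_1))$. Then $\bar B=0$, and the second coordinate of $Y^\eps-\bar Y$ is $\gamma^{-1}\cI(xw_2)$. With $j_0$ and $n_j$ as in the proof of Lemma \ref{key}, let
$$u_*=x\sum_{1\le j\le j_0}2^{-j/2}\sin(2^jy_1).$$
Then $Lu_*=-xw_2+R$, where
$$R=(xw_2-u_*)+\frac{\alpha^2}2\partial_{y_1}^2u_*+\alpha\rho\,x^2\sum_{i\ge1}\sum_{1\le j\le j_0}2^{(j-i)/2}\cos(2^iy_1)\cos(2^jy_1).$$
The terms with $i=j$ produce a part that is constant in $y$. Group all other terms according to $l=\max(i,j)$, or according to their own index in the first two sums. We get
$$R=\tfrac12\alpha\rho j_0x^2+\sum_{l\ge1}r_l,\qquad r_l=k_l*r_l,\qquad \|r_l\|_\bL\lesssim n_l .$$

In this example the only coefficient of $L$ that depends on $y$ is $\rho h$. So \eqref{comm} holds with an extra factor $\rho$. Repeat Steps 2 and 3 of Lemma \ref{key} with $\pi_l=\gamma^{-1}\Pi r_l$, and use \eqref{basic}. This gives
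$$\gamma^{-1}\cI\Big(\sum_lr_l\Big)=O(\rho+\rho\Lambda)+\gamma^{-1}\cI(f')$$
for some $f'$ with $|f'|_{\mathcal X}\lesssim\rho$. By Lemma \ref{key}, the last term is $O(\rho\Lambda+\rho^2)$. Together with \eqref{ito}, we obtain
$$\gamma^{-1}\cI(xw_2)_T=\tfrac12\rho^2j_0\int_0^T|X^\eps_s|^2\dif s+O\big(\rho+\rho^3|\log\alpha|\big).$$
Since $X^\eps$ is an Ornstein--Uhlenbeck process, $\E\int_0^T|X^\eps_s|^2\dif s\to T$. As $j_0\gtrsim|\log\alpha|$ and $\rho\to0$, the claim follows.
\end{proof}

\end{document}
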